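\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmset}{\{\pm1\}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\mathsf{dist}}
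\newcommand{\viol}{\mathsf{viol}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Accept}{\mathsf{Accept}}
\newcommand{\Reject}{\mathsf{Reject}}
\newcommand{\Abstain}{\mathsf{Abstain}}
\newcommand{\Express}{\mathsf{Express}}
\newcommand{\Fit}{\mathsf{Fit}}

\title{Distribution-Robust Halfspace Testing on the Hypercube\\ with Polylogarithmically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution-robust tester may abstain when its input distribution is not the one it was designed for, but it must avoid wrong answers under every distribution. Chen, Ferreira Pinto Jr., Harms and Servedio introduced this model and gave an $O(n^{2/3})$-query halfspace tester for the standard Gaussian. For the Boolean hypercube, no sublinear tester was known.

We prove that halfspaces over $\pmset^n$ have a distribution-robust tester, with respect to the uniform distribution, that uses $\poly(\log n,1/\eps)$ samples and adaptive queries. Distribution-free testing, in contrast, costs $\widetilde\Omega(n)$. The same upper bound follows for the Gaussian. We also prove that $\Omega(\log n)$ samples and queries are necessary on the hypercube, and that non-adaptive testers need $n^{\Omega(1)}$. This gives the two separations between testing models that were left open when the model was introduced. The main step turns sign queries into high-precision access to linear functions, at every point of the cube, without learning them.
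\end{abstract}

\section{Introduction}

A halfspace is a function $f(x)=\sign(\inn{w,x}-\theta)$. A halfspace tester decides whether an unknown function $f\colon\pmset^n\to\pmset$ has this form or is far from every function that does. Distance is measured under the distribution $\cD$ of the data:
\[
\dist_\cD(f,h)=\Pr_{y\sim\cD}[f(y)\ne h(y)].
\]
We say that $f$ is \emph{$\eps$-far under $\cD$} if $\dist_\cD(f,h)>\eps$ for every halfspace $h$.

The cost of testing depends heavily on what is assumed about $\cD$. If $\cD$ is promised to be the uniform distribution $\cU_n$, then $\poly(1/\eps)$ queries suffice, by a theorem of Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS10}. With no promise, Chen and Patel \cite{CP22} showed that $\widetilde\Omega(n)$ samples and queries are needed, which is nearly the cost of learning. Checking the promise would take exponentially many samples.

Inspired by testable learning \cite{RV23}, Chen, Ferreira Pinto Jr., Harms and Servedio \cite{CFHS26a,CFHS26b} proposed a model that lies between these two.

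\begin{definition}[Distribution-Robust Halfspace Testers \cite{CFHS26a,CFHS26b}]
Fix a distribution $\cD^*$. An algorithm receives $\eps\in(0,1)$, samples from an arbitrary distribution $\cD$ on the same domain, and query access to $f$. It is a \emph{$\cD^*$-robust halfspace tester} if it outputs $\Accept$, $\Reject$ or $\Abstain$, and with probability at least $3/4$:
\begin{description}
\item (Completeness.) It does not output $\Reject$ if $f$ is a halfspace.
\item (Soundness.) It does not output $\Accept$ if $f$ is $\eps$-far under $\cD$.
\item (Assertiveness.) It does not output $\Abstain$ if $\cD=\cD^*$.
\end{description}
Its \emph{cost} is its total number of samples and queries.
\end{definition}

The basic question is whether this guarantee costs about as little as testing under a promise, or about as much as learning. For $\cD^*=\cN(0,I_n)$, the paper \cite{CFHS26a} gives a non-adaptive tester of cost $n^{2/3}\poly(1/\eps)$, and it records the conjecture that the adaptive cost is $\Theta(\log n)$. That tester adds Gaussian noise to its samples, so it needs to query all of $\R^n$. On the hypercube, the companion paper \cite{CFHS26b} handles two subclasses of halfspaces, conjunctions and decision lists, whose members are all close to small juntas. To our knowledge, no sublinear bound was known for general Boolean halfspaces.

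\subsection{Results}

Our main theorem says that robustness costs only a polylogarithmic factor. All queries are to points of the cube, and there is no restriction on the weights.

\begin{theorem}[Query Upper Bound]\label{thm:ub}
There is a $\cU_n$-robust tester for halfspaces over $\pmset^n$ with cost $\poly(\log n,1/\eps)$.
\end{theorem}

The Gaussian problem reduces to the Boolean one. Adaptive queries therefore improve exponentially on the bound of \cite{CFHS26a}, and the upper bound in their conjecture holds up to the power of the logarithm.

\begin{corollary}[Gaussian Upper Bound]\label{cor:gauss}
There is an $\cN(0,I_n)$-robust tester for halfspaces over $\R^n$ with cost $\poly(\log n,1/\eps)$.
\end{corollary}

Our second theorem shows that Theorem~\ref{thm:ub} is optimal up to the power of the logarithm, and that it needs adaptivity. A \emph{non-adaptive} tester sees its labelled samples and then chooses all of its queries at once.

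\begin{theorem}[Lower Bounds]\label{thm:lb}
For $\eps=1/4$, every $\cU_n$-robust tester for halfspaces over $\pmset^n$ has cost $\Omega(\log n)$. Every non-adaptive one has cost $\Omega((n/\log n)^{1/4})$.
\end{theorem}

The comparison of testing models in \cite[Figure 1]{CFHS26b} has two entries marked open: adaptive distribution-specific versus adaptive robust testing, and adaptive versus non-adaptive robust testing. Boolean halfspaces separate both pairs. For constant $\eps$ the gaps are $O(1)$ versus $\Omega(\log n)$, and $\poly(\log n)$ versus $n^{\Omega(1)}$.

\subsection{Techniques}

\subsubsection{Distribution-Picky Testing}

A \emph{$\cD^*$-picky} tester never abstains. With probability at least $3/4$, it accepts when $f$ is a halfspace and $\cD=\cD^*$ (the YES case), and it rejects when $f$ is $\eps$-far under $\cD$ (the NO case). It is enough to construct such a tester.

\begin{proposition}[{\cite{CFHS26b}; see also \cite[Proposition A.1]{CFHS26a}}]\label{prop:picky}
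On any domain and for any fixed $\cD^*$, a $\cD^*$-picky tester of cost $q$ yields a $\cD^*$-robust tester of cost $O(q)$.
\end{proposition}

\subsubsection{Upper Bound}

\textbf{Local correction.} We use $f$ to define a few linear functions that can be evaluated at \emph{every} point of the cube. We then check on samples from $\cD$ that $f$ is close to a threshold of a linear combination of them. This is sound for every $\cD$. The use of self-correction to cope with an arbitrary distribution goes back to \cite{HK07}.

Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS24} showed how to correct a linear function on the cube using the binary expansions of consecutive integers. We use a version of their gadget. It has coefficients of size $\poly(n)$, so it needs function values with error $1/\poly(n)$. Our oracle returns only signs.

\textbf{The obstacle.} In $\R^n$, bisection locates a hyperplane to any precision. On the cube, the required information may be absent. Let $f$ be the majority of $k\approx\sqrt n$ unknown coordinates, with $k$ odd. For any $y\in\pmset^n$, adding $\sqrt k\inn{y,x}/n$ to the linear form of $f$ changes an exponentially small fraction of its signs. Yet it moves the value at $y$ by a full standard deviation. In this example the right course is to use the integer weights and compute exactly. For generic real weights, the right course is to build a fine measuring scale from subset sums. An arbitrary weight vector can mix these behaviours at many scales, and we handle all of them without classifying them.

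\textbf{Collisions.} A \emph{gauge} compares the weight of a set of coordinates against a collection of thresholds. Two sets \emph{collide} if the gauge does not tell them apart. Fix polylogarithmically many random reference sets. By an entropy argument, a new random set $x$ usually has a collision that expresses it as a signed sum $e(x)$ of the reference sets. This is related to the pigeonhole argument behind inference dimension \cite{KLMZ17}, although that work has exact comparison queries and we do not. We then solve a linear program for new reference weights $v^*$, close to the true ones, that make $x\mapsto\inn{v^*,e(x)}$ additive to very high precision.

\textbf{Failure improves the gauge.} The main idea concerns the case where the program is infeasible. Rounding its dual solution at successive scales gives integer combinations of the reference sets with weights about $V,V/2,V/4,\dots$. This sequence reaches nearly the scale of the errors made by collisions, however small that scale is. It lets us move so close to the hyperplane that a short random walk, whose steps are themselves collision errors, crosses it. The walk supplies thresholds that separate sets which used to collide. We add these thresholds to the gauge, and its entropy rises. Since the entropy is only logarithmic, the program is feasible in most rounds.

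\subsubsection{Lower Bound}

We plant $100n$ random points with random labels, and perturb a random linear form only at inputs that are noticeably correlated with a planted point. A tester that has seen few planted points is consistent with a single halfspace, unless it queries within distance about $n^{-1/2}$ of the hyperplane.

\subsection{Future Work and Open Problems}

The exponent in Theorem~\ref{thm:ub} is large, and we have not optimized it or the running time. Is the cost on the hypercube $\Theta(\log n)$ for constant $\eps$? The non-adaptive cost also remains open. Finally, we would like to know whether the theorem extends to polynomial threshold functions of constant degree. Our entropy bound uses the fact that a set of coordinates affects a halfspace through a single real number.

\section{Upper Bound: Adders, Gauges, and Collisions}

This section and the next prove the following theorem.

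\begin{theorem}\label{thm:picky}
Algorithm~\ref{alg:tester} is a $\cU_n$-picky halfspace tester with success probability at least $9/10$ and cost $\poly(\log n,1/\eps)$.
\end{theorem}

We first give the test for linearity and the reduction to halfspaces with small weights. We then develop the tools for measuring weights with sign queries.

\subsection{Preliminaries}

\textbf{Notation.} We set $\sign(0)=1$ and count constant functions as halfspaces. Sets are identified with their indicator vectors. Logarithms and the entropy $\Ent$ use base $e$.

\textbf{Parameters.} Let
\[
\Lambda=\lceil C_0\log(2n)/\eps\rceil,\quad \delta=2^{-\Lambda},\quad \delta'=2^{-\Lambda/2},\quad \alpha=\frac1{1000\Lambda},\quad K=\Lambda+3 .
\]
Choose integers
\[
\Lambda\ll m\ll s\ll m'\ll N\ll t^*\ll T,
\]
each a sufficiently large constant power of the previous one, with the exponents fixed from left to right. Put
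\[
M=7ms,\quad J=T^4,\quad \gamma=T^{-2},\quad \sigma=\frac{\Lambda}{\sqrt T},\quad \eta=\frac{1}{m^2\sqrt T}.
\]
The constant $C_0$ is chosen last. Thus $\Lambda$ is large, and both $n$ and every fixed power of $T$ that we use are at most $2^{\Lambda/10}$. A probability is \emph{negligible} if it is $O(\Lambda^{-20})$.

\textbf{Standard facts.} For uniform $x\in\pmset^d$ we use two facts about $\inn{w,x}$.
\begin{itemize}
\item (Berry--Esseen.) If $\|w\|_2=1$, its distribution function is within $\|w\|_\infty$ of the Gaussian distribution function $\Phi$.
\item (Littlewood--Offord \cite{Erd45}.) If $k$ entries of $w$ have magnitude at least $R>0$, then $\Pr[|\inn{w,x}|\le a]\le(a/R+1)/\sqrt k$ for every $a\ge0$.
\end{itemize}
We also use the usual sample bounds for finite classes and for classes of bounded VC dimension \cite{BEHW89}.

\subsection{The Adder Test}

A \emph{randomized function} $L\colon\zo^d\to\R$ uses an independent random seed at each evaluation. With $\oplus$ and $\maj$ acting coordinatewise, define
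\[
\partial L(x^1,x^2,x^3)=L(x^1)+L(x^2)+L(x^3)-L(x^1\oplus x^2\oplus x^3)-2L(\maj(x^1,x^2,x^3)).
\]
This vanishes when $L$ is affine. If $x^1,x^2,x^3$ are independent and uniform, then each of the five arguments is uniform. Let $\viol(L)=\Pr[|\partial L|>\delta]$, over such a triple and the five seeds.

Let $p=\lceil\log_2(1000n)\rceil\le\Lambda$. For $U\in\{0,\dots,2^p-1\}^d$, let $U^{(k)}\in\zo^d$ list the $k$th binary digits of its entries. Write $\boxplus$ for coordinatewise addition modulo $2^p$. For $y\in\zo^d$ put
\[
G(U)=\sum_{k=0}^{p-1}2^kL(U^{(k)}),\qquad \Gamma(y,U)=G(U\boxplus y)-G(U).
\]
With $U$ uniform, $\Gamma(y,U)$ is our corrector. Tests of exact linearity on the cube are known \cite{DG19,BP21}. We need an approximate version, and the adder test gives a short proof in the style of \cite{BLR93,GLRSW91}.

\begin{lemma}[Local correction]\label{lem:adder}
Let $d\le n$ and $\viol(L)\le\alpha$. There is a vector $w^*=w^*(L)\in\R^d$ such that:
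\begin{enumerate}
\item For every $y\in\zo^d$, with probability at least $0.99$, $|\Gamma(y,U)-\inn{w^*,y}|\le\delta'$.
\item For independent uniform $x,x'$, with probability at least $0.98$, $|L(x)-L(x')-\inn{w^*,x-x'}|\le3\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U,U'$ and $c\in\zo^d$ be independent and uniform. Compute $U+U'+c$ by binary addition, with $c$ as the initial carry. Every carry is uniform and independent of the digits to which it is added. So each of the $p$ stages applies $\oplus$ and $\maj$ to a uniform triple. Multiply $\partial L$ at stage $k$ by $2^k$ and sum. The internal carries cancel, and with probability at least $1-p\alpha\ge0.999$,
\begin{equation}\label{eq:add}
|G(U)+G(U')+L(c)-G^+(U+U'+c)|\le2^p\delta .
\end{equation}
Here $G^+$ is defined like $G$, with $p+1$ digits. Whenever a term is to cancel between two expressions, here or below, we give it the same seed in both. This does not change the distribution of either expression. Put $\delta_1=2^{p+1}\delta$.

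For fixed $y$, the vector $U\boxplus y$ is uniform. It equals $U+y$ except with probability $d2^{-p}\le0.001$. Apply \eqref{eq:add} to $(U\boxplus y,U',c)$ and to $(U,U'\boxplus y,c)$, and subtract. With probability at least $0.996$, we get $|\Gamma(y,U)-\Gamma(y,U')|\le\delta_1$. These two variables are independent, so some number $\bar\Gamma(y)$ satisfies
\[
\Pr[|\Gamma(y,U)-\bar\Gamma(y)|\le\delta_1]\ge0.996 .
\]
If $y,y'$ are disjoint, then $\Gamma(y+y',U)=\Gamma(y,U\boxplus y')+\Gamma(y',U)$. By a union bound, $|\bar\Gamma(y+y')-\bar\Gamma(y)-\bar\Gamma(y')|\le3\delta_1$. Set $w_i^*=\bar\Gamma(\{i\})$. Then $|\bar\Gamma(y)-\inn{w^*,y}|\le3n\delta_1$ for all $y$. Since $(3n+1)\delta_1\le\delta'$, the first item holds, with probability $0.996$.

For the second item, apply \eqref{eq:add} to $(U\boxplus x',U',x)$ and to $(U\boxplus x,U',x')$. Both triples are uniform. With probability at least $0.996$, the difference $L(x)-L(x')$ is within $\delta_1$ of $\Gamma(x,U)-\Gamma(x',U)$. Now use the first item twice.
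\end{proof}

\subsection{Reducing to Regular Halfspaces}

We need an algorithmic form of the familiar dichotomy between juntas and halfspaces with small weights \cite{Ser07,MORS10}. For $H\subseteq[n]$, let $\mu_H=\Pr[f(x)\ne f(x')]$, where $x$ is uniform and $x'$ resamples the coordinates in $\bar H=[n]\setminus H$.

\begin{lemma}[Finding the head]\label{lem:head}
With $\poly(\Lambda)$ queries one can find a set $H$ of size at most $\poly(\Lambda)$ such that the following holds except with negligible probability. If $f=\sign(\inn{w,x}-\theta)$ and $\mu_H\ge\Lambda^{-3}$, then $\|w_{\bar H}\|_\infty\le\gamma\|w_{\bar H}\|_2$.
\end{lemma}

\begin{proof}
Let $\nu=\gamma^2\Lambda^{-6}$. We find every $i$ with $|\widehat f(i)|\ge\nu$ as in \cite{GL89}. For $A\subseteq[n]$, the quantity $\mathrm{Var}(\E[f\mid x_A])=\sum_{\emptyset\ne S\subseteq A}\widehat f(S)^2$ can be estimated to within $\nu^2/4$ by sampling. These quantities sum to at most $1$ over disjoint sets. Bisect $[n]$ recursively, keeping the sets whose estimate is at least $3\nu^2/4$, and let $H$ consist of the surviving singletons. If all estimates are accurate, at most $2/\nu^2$ sets survive at each level. If more survive, stop and output $\emptyset$.

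Suppose the estimates are accurate and $\mu_H\ge\Lambda^{-3}$. Normalize $\|w_{\bar H}\|_2=1$. Let $i\in\bar H$ maximize $|w_i|$, and suppose that $|w_i|>\gamma$. Partition $\bar H$ into at most $2\Lambda^2/\gamma^2$ groups. Each coordinate with $|w_j|\ge\gamma/\Lambda$ is a singleton, and the others are packed greedily into groups of squared norm at most $2\gamma^2/\Lambda^2$.

By a hybrid argument, resampling one particular group turns a uniform $x$ into an $x'$ with $f(x)\ne f(x')$ with probability at least $\gamma^2\Lambda^{-5}/2$. Moreover $|\inn{w,x-x'}|\le2|w_i|$. This always holds for a singleton, and for any other group it fails with probability at most $2e^{-\Lambda^2/4}$, by Hoeffding's inequality.

When both events occur, coordinate $i$ is pivotal at $x$ or at $x'$. This is clear if the group is $\{i\}$. Otherwise, flipping $i$ shifts both linear values by $2|w_i|$ in the same direction, so one of them crosses $\theta$. Hence the influence of $i$ is at least $\nu$. For a halfspace this influence equals $|\widehat f(i)|$. So $i\in H$, a contradiction.
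\end{proof}

\begin{definition}
A function $g\colon\pmset^d\to\pmset$, with $d\le n$, is \emph{regular} if $g(x)=\sign(\inn{w,x}-\theta)$ with $\|w\|_2=1$, $\|w\|_\infty\le\gamma$ and $|\theta|\le4\sqrt{\log\Lambda}$.
\end{definition}

The procedures below are defined, and obey their query bounds, for every $g$. Their analysis assumes that $g$ is regular.

\subsection{Cells and Coarse Weights}\label{sec:cells}

Assign each coordinate of $[d]$ independently and uniformly to one of $2T$ \emph{cells}. Let $W$ be the union of the first $T$ cells and $Q$ the union of the others. In each cell of $W$ choose a uniformly random subset, called its \emph{block}. Draw $r\in\pmset^d$ and $q^1,\dots,q^J\in\pmset^Q$ independently and uniformly.

For $S\subseteq W$, let $g_j(S)$ be the value of $g$ at the point that equals $q^j$ on $Q$, equals $-r$ on $S$, and equals $r$ elsewhere. For the analysis, put $\theta'=\theta-\inn{w_W,r_W}$ and $\kappa=\Phi'(\theta'/\|w_Q\|_2)/\|w_Q\|_2$, with $\kappa=1$ if $w_Q=0$. Define
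\[
\omega_i=-2\kappa w_ir_i,\qquad \omega(S)=\sum_{i\in S}\omega_i,\qquad \theta_j=\kappa\big(\theta'-\inn{w_Q,q^j}\big).
\]
Then
\[
g_j(S)=\sign(\omega(S)-\theta_j).
\]
We call $\omega(S)$ the \emph{weight} of $S$. Let $F(a)$ be the fraction of indices $j$ with $\theta_j\le a$. The \emph{coarse weight} $\val(S)=F(\omega(S))-F(0)$ can be computed with $2J$ queries.

\begin{lemma}[Coarse weights]\label{lem:frame}
There is an absolute constant $C_1$ such that the following event $\cE$ fails with negligible probability.
\begin{enumerate}
\item Every cell $P$ has $1/(4T)\le\|w_P\|_2^2\le1/T$, every block $u$ has $|\omega(u)|\le\sigma$, and $\Lambda^{-C_1}\le\kappa\le1$.
\item $|F(a)-F(0)-a|\le\eta/5$ whenever $|a|\le T^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\|w_P\|_2^2$ has mean $1/(2T)$ and variance at most $\gamma^2/(2T)$. By Chebyshev's inequality, all cells satisfy their bounds except with probability $16\gamma^2T^2$. In that case $\|w_Q\|_2\in[1/2,1]$. Hoeffding's inequality over $r$ gives $|\theta'|=O(\sqrt{\log\Lambda})$ except with negligible probability, and this bounds $\kappa$. It also shows that a given block has $|\sum_{i\in u}2w_ir_i|>\sigma$ with probability at most $2e^{-\Lambda^2/8}$.

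By Berry--Esseen and the Dvoretzky--Kiefer--Wolfowitz inequality, except with negligible probability, $F(a)$ is within $O(1/T)$ of $\Phi((a/\kappa-\theta')/\|w_Q\|_2)$ for all $a$. The latter function has derivative $1$ at $0$ and second derivative $O(\kappa^{-2})$. So the error in the second item is $O(\Lambda^{2C_1}T^{-2/3})$, which is at most $\eta/5$.
\end{proof}

Call $S$ \emph{small} if $|\omega(S)|\le T^{-1/3}/2$. On $\cE$, any union of at most $T^{1/7}$ blocks is small, and every small $S$ satisfies
\begin{align}
&|\val(S)-\omega(S)|\le\eta/5,\label{eq:val}\\
&0<\theta_j-\omega(S)\le\eta/2\quad\text{for some }j.\label{eq:dense}
\end{align}
The second statement holds because $F(\omega(S)+\eta/2)>F(\omega(S))$.

\textbf{Fresh cells.} We will use fewer than $T^{1/7}$ cells of $W$, on a schedule fixed in advance. A cell or block is \emph{fresh} until it is used. All coordinates in fresh cells take their values from $r$, so no query depends on how they are divided among those cells. Hence, given $r$, $Q$, the $q^j$ and everything done so far, \emph{the fresh cells with their blocks are exchangeable}. The event $\cE$ is invariant under permuting them. We never assume that they are independent.

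\subsection{Gauges and Collisions}

\begin{definition}[Gauge]\label{def:gauge}
A \emph{probe} is a pair $(j,Y)$, where $Y$ is a union of blocks that have already been used. A \emph{gauge} $\lambda$ is a deterministic adaptive procedure with fewer than $2^{2\Lambda}$ probes. Its input is a set $S\subseteq W$ disjoint from their cells. It makes at most $\poly(\Lambda)$ queries $g_j(S\cup Y)$ at its probes, always including $g_1(S),\dots,g_J(S)$. The \emph{reading} $\lambda(S)$ is the list of answers.
\end{definition}

The reading is determined by the position of $\omega(S)$ among the thresholds $\theta_j-\omega(Y)$. So there are at most $2^{2\Lambda}$ readings, and every random reading has entropy at most $2\Lambda$. Sets with the same reading have the same coarse weight.

An \emph{array} $A=(u_0,\dots,u_k)$ is a list of subsets of distinct cells that the gauge does not use. For $c\in\zo^{k+1}$ write $A(c)=\bigcup_{i:c_i=1}u_i$.

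\begin{definition}[Collision]
A \emph{collision} in $A$ is a random pair $(c,c')$, where $c$ is uniform and $c'$ is uniform subject to $\lambda(A(c'))=\lambda(A(c))$. We also view it as the pair of sets $(A(c),A(c'))$. Its \emph{gap} is $|\omega(A(c))-\omega(A(c'))|$.
\end{definition}

The distribution of a collision is invariant under swapping $c$ and $c'$. Rejection sampling is too slow to produce one, but learning the readings on the array is fast enough.

\begin{lemma}[Sampling collisions]\label{lem:sample}
With $\poly(\Lambda)$ queries one can sample a collision in any array, up to total variation distance $4T^{-2}$.
\end{lemma}

\begin{proof}
The arrays we consider consist of blocks and at most one other set. On unions of that set and blocks from the other cells, each $g_j$ is a threshold function of at most $T$ Boolean variables. There are at most $2^{T^2}$ such functions. So the map $c\mapsto\lambda(A(c))$ lies in a known class of at most $2^{JT^2}$ maps. (The same count holds for any array, since each cell contributes at most one variable.)

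Let $\beta=T^{-2}$. Read $O(JT^2/\beta)$ random points and choose a consistent map from the class, or a constant map if there is none. Output a collision for the chosen map, which takes no further queries.

Except with probability $\beta$, the two maps agree on a fraction $a\ge1-\beta$ of the points. For each reading $z$, let $I_z$ and $U_z$ be the intersection and the union of its two preimages. Both collision distributions give every pair in $I_z\times I_z$ mass at least $2^{-k-1}/|U_z|$. Their common mass is therefore at least
\[
2^{-k-1}\sum_z\frac{|I_z|^2}{|U_z|}\ge2^{-k-1}\sum_z(2|I_z|-|U_z|)=2a-(2-a)\ge1-3\beta.\qedhere
\]
\end{proof}

Let $B=(u_1,\dots,u_k)$ be an array of blocks and let $x$ be a subset of another cell. The procedure $\Express(x;B)$ draws $\Lambda$ independent collisions in $(x,u_1,\dots,u_k)$. It \emph{fails} if all of them have $c_0=c_0'$. Otherwise it takes the first with $c_0\ne c_0'$, orders it so that $c_0=1$, and returns $e=(c_i'-c_i)_{i=1}^k\in\{0,\pm1\}^k$. Then
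\begin{equation}\label{eq:express}
\Big|\omega(x)-\sum_{i=1}^ke_i\,\omega(u_i)\Big|=\text{the gap of this collision}.
\end{equation}

\begin{lemma}[Most sets can be expressed]\label{lem:express}
Let $k\le m'$, and let $x,u_1,\dots,u_k$ be uniformly random subsets of distinct fresh cells. With exact collisions, $\Express(x;B)$ fails with probability at most $9\Lambda/k$.
\end{lemma}

\begin{proof}
Fix the array $A$, and let $I_i$ be the mutual information between $c_i$ and $\lambda(A(c))$. The bits of $c$ are independent, so $\sum_iI_i\le\Ent(\lambda(A(c)))\le2\Lambda$. At most $8\Lambda$ indices have $I_i>1/4$. By exchangeability, $I_0>1/4$ with probability at most $8\Lambda/k$ over the array.

Suppose that $I_0\le1/4$, and let $\pi=\Pr[c_0=1\mid\lambda(A(c))]$. Pinsker's inequality gives
\[
\Pr[c_0\ne c_0']=\tfrac12-2\,\E(\pi-\tfrac12)^2\ge\tfrac12-I_0\ge\tfrac14 .
\]
The procedure then fails with probability at most $(3/4)^\Lambda\le\Lambda/k$.
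\end{proof}

\section{Upper Bound: Tester and Proof of Correctness}

For a cell $P$ and $y\in\pmset^d$, let $S_P(y)=\{i\in P:y_i\ne r_i\}$. A randomized function $L_P$ on $\zo^P$ with $\viol(L_P)\le\alpha$ defines, through Lemma~\ref{lem:adder}, an affine function of $y$:
\[
\ell_P(y)=\inn{w^*(L_P),S_P(y)}.
\]
Our main technical lemma constructs such functions whose span nearly contains the linear form of $g$. Its proof is in Section~\ref{sec:forms}.

\begin{lemma}[Linear forms from sign queries]\label{lem:main}
There is an algorithm that makes $\poly(\Lambda)$ queries to any $g\colon\pmset^d\to\pmset$, $d\le n$. It outputs a point $r$, a partition of $[d]$ into $2T$ cells, and a randomized function $L_P$ on $\zo^P$ for each cell $P$. Each evaluation of $L_P$ costs $\poly(\Lambda)$ queries.

If $g$ is regular with weight vector $w$, then with probability at least $1-2/\Lambda$ there are a set $\cG$ of cells and numbers $|a_P|\le\Lambda^{C_1}$ such that:
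\begin{enumerate}
\item $\viol(L_P)\le\alpha/4$ for every $P\in\cG$.
\item The linear part $\widetilde w$ of $\sum_{P\in\cG}a_P\ell_P$ satisfies $\|\widetilde w-w\|_2\le\Lambda^{-4}$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{Distribution-Picky Halfspace Tester}\label{alg:tester}
\begin{enumerate}
\item Find $H$ using Lemma~\ref{lem:head}.
\item Draw $\Lambda^4$ pairs $(x,x')$ as in the definition of $\mu_H$. If none has $f(x)\ne f(x')$, go to Step 4 with no cells. Otherwise take the first such pair, and let $g$ be $f$ with $H$ fixed to $x_H$. Apply Lemma~\ref{lem:main} to $g$.
\item Estimate each $\viol(L_P)$ from $\Lambda^4$ trials. Keep $P$ if the estimate is at most $\alpha/2$.
\item Draw $\Lambda^3(2T+|H|+1)$ samples from $\cD$. For each sample $y$, query $f(y)$. For each kept $P$, let $\widehat\ell_P(y)$ be the median of $\Lambda$ independent runs of the corrector $\Gamma(S_P(y),U)$ for $L_P$.
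\item \textbf{Accept} if there are a vector $a$ indexed by the kept cells, $b\in\R^H$ and $b_0\in\R$ such that
\begin{equation}\label{eq:accept}
f(y)\Big(\sum_Pa_P\widehat\ell_P(y)+\inn{b,y_H}+b_0\Big)>\delta'\|a\|_1
\end{equation}
for all but an $\eps/2$ fraction of the samples. Otherwise \textbf{reject}.
\end{enumerate}
\end{algorithm}

For every $f$ and $\cD$, Hoeffding's inequality and Lemma~\ref{lem:adder} show that the following hold except with negligible probability. Every estimate in Step 3 is accurate to within $\alpha/4$, so $\ell_P$ is defined for every kept cell. Also,
\begin{equation}\label{eq:accurate}
|\widehat\ell_P(y)-\ell_P(y)|\le\delta'\quad\text{for every sample $y$ and every kept $P$.}
\end{equation}

\subsection{YES Case}

\begin{lemma}\label{lem:yes}
If $f$ is a halfspace and $\cD=\cU_n$, then Algorithm~\ref{alg:tester} accepts with probability at least $9/10$.
\end{lemma}

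\begin{proof}
Suppose first that $\mu_H<\Lambda^{-3}$. By averaging, some fixing of $\bar H$ turns $f$ into a halfspace on $H$ within distance $\Lambda^{-3}$ of $f$. Take $a=0$, and let $(b,b_0)$ represent this halfspace with no point on its hyperplane. Then \eqref{eq:accept} fails on a random sample with probability at most $\Lambda^{-3}$.

Now suppose that $\mu_H\ge\Lambda^{-3}$. Write $f=\sign(\inn{w,x}-\theta)$ with $\|w_{\bar H}\|_2=1$. By Lemma~\ref{lem:head}, we may assume that $\|w_{\bar H}\|_\infty\le\gamma$. Step 2 finds a pair except with probability $e^{-\Lambda}$. The chosen $x_H$ satisfies $\Pr[f(x)\ne f(x')\mid x_H]\ge\Lambda^{-5}$ except with probability $\Lambda^{-5}/\mu_H\le\Lambda^{-2}$. In that case $g$ takes each value with probability at least $\Lambda^{-5}/2$. By Hoeffding's inequality its threshold has magnitude at most $4\sqrt{\log\Lambda}$, so $g$ is regular.

Assume the conclusion of Lemma~\ref{lem:main}. All cells in $\cG$ are kept. Use the coefficients $a_P$ from that lemma, with $a_P=0$ outside $\cG$. Take $b=w_H$, and choose $b_0$ so that
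\[
\sum_Pa_P\ell_P(y)+\inn{b,y_H}+b_0=\inn{w,y}-\theta+\inn{\widetilde w-w_{\bar H},y_{\bar H}} .
\]
By Berry--Esseen on $\bar H$, we have $|\inn{w,y}-\theta|\ge2\Lambda^{-2}$ except with probability $O(\Lambda^{-2})$. By Chebyshev's inequality, the last term has magnitude at most $\Lambda^{-2}$ except with probability $\Lambda^{-4}$. Since $2\delta'\|a\|_1<\Lambda^{-2}$, these two bounds and \eqref{eq:accurate} imply \eqref{eq:accept}.

In both cases the expected fraction of exceptional samples is $O(\Lambda^{-2})$. By Markov's inequality, it exceeds $\eps/2$ with probability $O(1/\Lambda)$. All the failure probabilities sum to $O(1/\Lambda)$.
\end{proof}

\subsection{NO Case}

\begin{lemma}\label{lem:no}
If $f$ is $\eps$-far under $\cD$, then Algorithm~\ref{alg:tester} rejects with probability at least $9/10$.
\end{lemma}

\begin{proof}
The functions $\ell_P$ are fixed before any sample is drawn. Consider the class of functions
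\[
y\mapsto\sign\Big(\sum_Pa_P\ell_P(y)+\inn{b,y_H}+b_0\Big).
\]
It has VC dimension at most $2T+|H|+1$. Its members are halfspaces, so each is at distance more than $\eps$ from $f$ under $\cD$. By uniform convergence, with probability at least $0.99$, each disagrees with $f$ on more than an $\eps/2$ fraction of the samples. By \eqref{eq:accurate}, every such disagreement violates \eqref{eq:accept}.
\end{proof}

\subsection{Putting Everything Together}

Each step of Algorithm~\ref{alg:tester} uses $\poly(\Lambda)$ samples, queries and evaluations of the functions $L_P$. So its cost is $\poly(\Lambda)$, and Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:picky}. Proposition~\ref{prop:picky} then gives Theorem~\ref{thm:ub}. Corollary~\ref{cor:gauss} is proved in Appendix~\ref{sec:gauss}.

\subsection{Constructing the Linear Forms}\label{sec:forms}

It remains to prove Lemma~\ref{lem:main}. The three claims below treat collisions as exact. We account for the sampling error at the end.

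\textbf{Fitting.} Let $\lambda$ be a gauge, $P$ a fresh cell, and $B=(u_1,\dots,u_m)$ an array of fresh blocks from other cells. Write $v_i=\omega(u_i)$ and $\widehat v_i=\val(u_i)$. Let $e(x)$ denote the output of a new call to $\Express(x;B)$. The procedure $\Fit(P,B)$ has two steps.
\begin{enumerate}
\item For each $l\in[s]$, draw independent uniform $x^1,x^2,x^3\subseteq P$ and compute $\rho_l=\partial e(x^1,x^2,x^3)\in\mathbb Z^m$. Set $\rho_l=0$ if any of the five calls fails.
\item Look for $v^*\in\R^m$ such that
\begin{equation}\label{eq:lp}
\|v^*-\widehat v\|_\infty\le\eta\qquad\text{and}\qquad|\inn{\rho_l,v^*}|\le\delta\quad\text{for all }l\in[s].
\end{equation}
If there is none, $\Fit$ \emph{fails}. Otherwise it returns the randomized function $L(x)=\inn{v^*,e(x)}$, with value $0$ when the call fails.
\end{enumerate}

A failure produces combinations of blocks whose weights decrease geometrically.

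\begin{claim}[Rounding the dual]\label{clm:dual}
If $\Fit$ fails, one can compute from its data vectors $b_0,\dots,b_K\in\mathbb Z^m$ with $\|b_k\|_1\le M$ and the following property. Suppose that $\cE$ holds and that every collision drawn by $\Fit$ has gap at most $R$. Then $R>\delta/6$, and for some $V\in[\eta/2,1]$,
\[
|\inn{b_k,v}-2^{-k}V|\le MR\qquad(0\le k\le K).
\]
\end{claim}

\begin{proof}
Infeasibility means that $\max_l|\inn{\rho_l,v^*}|>\delta$ throughout the box in \eqref{eq:lp}. By the minimax theorem, some linear combination $\tau_0$ of the $\rho_l$ satisfies $\inn{\tau_0,\widehat v}-\eta\|\tau_0\|_1>\delta$. Rescaling gives $\tau=\sum_la_l\rho_l$ with $\|\tau\|_1=1$ and $\inn{\tau,\widehat v}>\eta$. Define
\[
b_k=\sum_{l=1}^s\lfloor2^{-k}a_l\rfloor\,\rho_l .
\]
The vector $b_k-2^{-k}\tau$ is a combination of the $\rho_l$ with coefficients of magnitude at most $1$. Since $\|\rho_l\|_1\le6m$, we get $\|b_k\|_1\le1+6ms\le M$.

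Put $V=\inn{\tau,v}$. On $\cE$, \eqref{eq:val} gives $\|v-\widehat v\|_\infty\le\eta/5$, so $\eta/2\le V\le\sigma\le1$. The function $\omega$ is linear, so $\partial\omega=0$, and \eqref{eq:express} gives $|\inn{\rho_l,v}|\le6R$. Hence $|\inn{b_k-2^{-k}\tau,v}|\le6sR\le MR$. Finally, if $R\le\delta/6$ then $v$ itself would satisfy \eqref{eq:lp}.
\end{proof}

\textbf{Refining the gauge.} A query can use each block only once, so we cannot query the combination $b_k$ directly. We first make approximate copies of the blocks.

A \emph{switch} is a pair of unions of blocks, called its \emph{off} and \emph{on} states. Its \emph{value} is $\omega(\text{on})-\omega(\text{off})$. Swapping the states negates the value. Switches in disjoint collections of cells can be joined, and their values add. A \emph{copy} of $u_i$ is obtained from $e=\Express(u_i;B')$. It is the switch whose on state consists of the blocks of $B'$ with coefficient $+1$, and whose off state consists of those with coefficient $-1$. By \eqref{eq:express}, its value differs from $v_i$ by the gap of a collision.

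\begin{algorithm}[ht]
\caption{One Round of Refinement of a Gauge $\lambda$}\label{alg:refine}
\begin{enumerate}
\item Run $\Fit$ on a fresh cell and a fresh array $(u_1,\dots,u_m)$.
\item Make $(K+1)M$ copies of each $u_i$, each from its own fresh array of $m'$ blocks.
\item Take $N$ fresh arrays of $m+1$ blocks and $N$ fresh arrays of $m'+1$ blocks. Draw one collision $(Z_l,Z_l')$ in each, for $l=1,\dots,2N$. \emph{State $l$ of the walk} is the set $Z_1'\cup\dots\cup Z_l'\cup Z_{l+1}\cup\dots\cup Z_{2N}$.
\item If $\Fit$ succeeded, or a call in Step 2 failed, return $\lambda$ unchanged.
\item Compute $b_0,\dots,b_K$ by Claim~\ref{clm:dual}. Form switch $k$ by joining $|b_{k,i}|$ unused copies of $u_i$ for each $i$, swapped when $b_{k,i}<0$.
\item Return the gauge that runs $\lambda$ and then performs the following \emph{scan} for each $j\in[J]$. On input $S$, every query of the scan is $g_j(S\cup Y)$, where $Y$ is the union of the current states of the switches and the walk.
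\begin{enumerate}
\item Start with all switches off and the walk in state $0$.
\item For $k=0,\dots,K$: turn switch $k$ on and query. If the answer is $+1$, turn it off again.
\item Query once in each state $0,\dots,2N$ of the walk.
\end{enumerate}
\end{enumerate}
\end{algorithm}

All collisions in Algorithm~\ref{alg:refine} are taken with respect to the input gauge $\lambda$. Let $\lambda_0$ be the gauge that queries only $g_1(S),\dots,g_J(S)$, and let \emph{round $t$} refine $\lambda_t$ to $\lambda_{t+1}$. A round adds at most $J(K+2N+2)$ queries per reading and at most $J2^{K+1}(2N+2)$ probes. So each $\lambda_t$ with $t\le t^*$ satisfies Definition~\ref{def:gauge}. In particular, the cost of a reading grows additively with the number of rounds. The total number of cells used is $\poly(t^*)<T^{1/7}$.

Within a round, let $R$ be the largest gap of any collision drawn in Steps 1 and 2. Put
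\[
R^*=3M(K+1)R,\qquad D_l=\omega(Z_l')-\omega(Z_l).
\]

\begin{claim}[The scans separate]\label{clm:scan}
Suppose that $\cE$ holds, the round adds scans, and $\sum_lD_l>R^*$. Let $Z,Z'$ be unions of at most $m'+1$ fresh blocks with $|\omega(Z')-\omega(Z)|\ge\max_l|D_l|$. Then $Z$ and $Z'$ have different readings under the new gauge.
\end{claim}

\begin{proof}
Switch $k$ consists of at most $M$ copies, each with error at most $R$. By Claim~\ref{clm:dual}, its value is within $2MR$ of $2^{-k}V$.

Consider a scan on input $Z$, and call $\theta_j-\omega(Z\cup Y)$ the \emph{deficit}. By \eqref{eq:dense}, we can choose $j$ so that the initial deficit lies in $(0,\eta/2]\subseteq(0,V]$. We show by induction that after switch $k$ is processed, the deficit lies in
\[
\big(0,\;2^{-k}V+2MR(k+1)\big].
\]
It stays positive because a switch is left on only when the answer is $-1$. If switch $k$ is turned off again, the deficit is at most its value, which is at most $2^{-k}V+2MR$. If it is left on, the deficit was at most $2^{-k+1}V+2MRk$, and we subtract at least $2^{-k}V-2MR$. This proves the bound. Since $2^{-K}V\le\delta/8<R$, the final deficit lies in $(0,R^*]$.

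If $Z'$ receives different answers in part (b) of this scan, we are done. Otherwise both inputs reach part (c) with the same switch states. Let $p_l$ be the value of $\omega(Z\cup Y)-\theta_j$ in state $l$ of the walk. Then $-R^*\le p_0<0$ and $p_{2N}=p_0+\sum_lD_l>0$. So $p_{l-1}<0\le p_l$ for some $l$.

Let $D=\omega(Z')-\omega(Z)$, so that $|D|\ge p_l-p_{l-1}>0$. If $D>0$ then $p_{l-1}+D\ge0$, and the answers differ in state $l-1$. If $D<0$ then $p_l+D<0$, and they differ in state $l$.
\end{proof}

\begin{claim}[Fitting usually succeeds]\label{clm:progress}
For $t$ uniform in $\{0,\dots,t^*-1\}$, the call to $\Fit$ in round $t$ fails with negligible probability.
\end{claim}

\begin{proof}
For the analysis, reserve two \emph{test arrays} $A_1,A_2$, of $m+1$ and $m'+1$ blocks, in cells that the algorithm never uses. Define
\[
\Psi_t=\E\big[\Ent_c\lambda_t(A_1(c))+\Ent_c\lambda_t(A_2(c))\big]\in[0,4\Lambda].
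\]
Each entropy is over a uniform $c$, and the expectation is over all other randomness.

In each test array, draw a \emph{test collision} with respect to $\lambda_t$. The reading of $\lambda_{t+1}$ determines that of $\lambda_t$. Also, the entropy of a random variable is at least the probability that two independent copies of it differ, because $-\log p\ge1-p$. Applying this conditionally on the old reading gives
\begin{equation}\label{eq:potential}
\Psi_{t+1}-\Psi_t\ge\Pr[\lambda_{t+1}\text{ separates the two sets of some test collision}].
\end{equation}

Call the $2N$ collisions of Step 3 and the two test collisions the \emph{pool}. It contains $N+1$ collisions of each array size. Let $k_0=(12M(K+1))^2$. Let $\cA_t$ be the event that
\begin{enumerate}
\item $\cE$ holds and $\Fit$ fails in round $t$;
\item no call in Step 2 fails; and
\item at least $k_0+2$ collisions in the pool have gap at least $R$.
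\end{enumerate}

\emph{The last two conditions almost always hold.} By Lemma~\ref{lem:express}, the second fails with probability at most $m(K+1)M\cdot9\Lambda/m'$, which is negligible. For the third, fix one of the $n_1=\Lambda(5s+m(K+1)M)$ collisions drawn in Steps 1 and 2. Its array consists of uniform subsets of $m+1$ or $m'+1$ cells, chosen in advance and fresh at the start of the round. So its gap and the $N+1$ pool gaps of the same array size are exchangeable. The probability that fewer than $k_0+2$ of those gaps are at least as large as it is at most $(k_0+2)/(N+2)$. By a union bound, the third condition fails with probability at most $n_1(k_0+2)/N$, which is negligible.

\emph{The event $\cA_t$ forces progress.} Condition on everything up to the end of Step 2, and on all cells and blocks outside the pool. For each array size, condition also on the unordered collection of the $N+1$ pool arrays, with their cells and their collisions as unordered pairs. This determines $R$ and whether $\cA_t$ holds. By exchangeability, the arrays of each size are assigned to their $N+1$ positions uniformly at random. Given this assignment, the collisions are oriented by independent fair coins.

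Suppose that $\cA_t$ holds. Then the round adds scans, and $R>0$ by Claim~\ref{clm:dual}. With probability at least $1/(N+1)$, a collision of largest gap in the pool is a test collision. Fix such an assignment. At least $k_0$ of the $D_l$ have magnitude at least $R$, and their signs are independent and uniform. By Littlewood--Offord,
\[
\Pr\Big[\Big|\sum_lD_l\Big|\le R^*\Big]\le\frac{3M(K+1)+1}{\sqrt{k_0}}\le\frac13 .
\]
By symmetry, $\sum_lD_l>R^*$ with probability at least $1/3$. In that case Claim~\ref{clm:scan} separates the test collision. So \eqref{eq:potential} gives
\[
\Psi_{t+1}-\Psi_t\ge\frac{\Pr[\cA_t]}{3(N+1)} .
\]
Summing over $t$, the average of $\Pr[\cA_t]$ is at most $12\Lambda(N+1)/t^*$, which is negligible. If $\Fit$ fails and $\cA_t$ does not hold, then $\cE$ or one of the last two conditions fails. This also has negligible probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
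Choose the cells and $r$ as in Section~\ref{sec:cells}. For each cell $P$, do the following separately. Renumber the cells cyclically so that $P$ is first, and draw new blocks and new points $q^j$. Choose $t$ uniformly from $\{0,\dots,t^*-1\}$, and build $\lambda_t$ while keeping $P$ fresh. Then run $\Fit(P,B)$ with a fresh array $B$. Let $L_P$ be its output, or $0$ if it fails. All collisions are drawn by Lemma~\ref{lem:sample}, so the query bounds hold for every $g$.

Suppose that $g$ is regular, and fix the index of $P$. The run for $P$, together with one further call $e(x)$ on a uniform $x\subseteq P$, draws fewer than $T$ collisions. It is therefore within total variation distance $4/T$ of a run with exact collisions. We establish three facts.

\emph{Fitting succeeds.} By exchangeability, in the exact run the final call to $\Fit$ fails with the same probability as the call in round $t$. By Claim~\ref{clm:progress} and Lemma~\ref{lem:frame}, except with negligible probability, $\Fit$ succeeds and $\cE$ holds.

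\emph{Most calls are accurate.} Say that the call $e(x)$ is \emph{accurate} if it does not fail and $|\inn{e(x),v}-\omega(x)|\le\eta$. As for a block, $|\omega(x)|\le\sigma$ except with negligible probability. On this event and $\cE$, the two sets of an exact collision are small and have the same coarse weight. By \eqref{eq:val}, their gap is at most $2\eta/5$. With Lemma~\ref{lem:express}, this shows that the further call is inaccurate with negligible probability, in the exact run and hence in the real one. By Markov's inequality, except with probability $O(\Lambda^{-19})$ over the construction, a call on a uniform $x$ is accurate with probability at least $1-\alpha/100$.

\emph{The solution generalizes.} Given the state of the algorithm before the final $\Fit$, including $P$ and $B$, the vectors $\rho_l$ are independent and identically distributed. The sets $\{\rho:|\inn{\rho,z}|>\delta\}$, for $z\in\R^m$, have VC dimension $O(m)$. Since $s\gg m$, except with negligible probability, each of these sets that avoids $\rho_1,\dots,\rho_s$ has probability at most $\alpha/100$. This applies to $z=v^*$.

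Call $P$ \emph{good} if all three conclusions hold. This has probability at least $1-\Lambda^{-10}$. If $P$ is good, then $\viol(L_P)\le5\alpha/100+\alpha/100\le\alpha/4$. Also, an accurate call gives
\[
|L_P(x)-\omega(x)|\le\eta+m\|v^*-v\|_\infty\le2\eta m .
\]
Let $\xi=w^*(L_P)-\omega_P$, and let $X=\inn{\xi,x-x'}$ for independent uniform $x,x'\subseteq P$. By the second item of Lemma~\ref{lem:adder}, $|X|\le4\eta m+3\delta'\le5\eta m$ with probability at least $0.97$. On the other hand, $\E X^2=\|\xi\|_2^2/2$ and $\E X^4\le3(\E X^2)^2$. By the Paley--Zygmund inequality, $|X|\ge\|\xi\|_2/2$ with probability at least $1/12$. Hence $\|\xi\|_2\le10\eta m=10/(m\sqrt T)$.

The indicator of $i\in S_P(y)$ is $(1-r_iy_i)/2$. So the linear part of $y\mapsto\omega(S_P(y))$ is $\kappa w_P$, where $\kappa$ is the scale in the run for $P$. Set $a_P=1/\kappa\le\Lambda^{C_1}$. The linear part of $a_P\ell_P$ is then within $5\Lambda^{C_1}/(m\sqrt T)$ of $w_P$.

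Let $\cG$ be the set of good cells. By Markov's inequality and Lemma~\ref{lem:frame}, with probability at least $1-2/\Lambda$, at most $2T\Lambda^{-9}$ cells are not good and every cell has $\|w_P\|_2^2\le1/T$. The cells are disjoint, so
\[
\|\widetilde w-w\|_2^2\le\frac{50\Lambda^{2C_1}}{m^2}+2\Lambda^{-9}\le\Lambda^{-8}.\qedhere
\]
\end{proof}

\section{Lower Bound}

We now prove Theorem~\ref{thm:lb}. The notation of this section is independent of the previous two. As in the lower bound for local correction in \cite{BSS20}, we corrupt the function wherever the input is noticeably correlated with a point of interest.

\subsection{Construction}

\begin{definition}[YES Distribution]
Draw $w\sim\cN(0,I_n/n)$. Let $f(x)=\sign\inn{w,x}$ and $\cD=\cU_n$.
\end{definition}

Let $t=10\sqrt{n\log n}$. Put $\psi(a)=a$ if $|a|>t$, and $\psi(a)=0$ otherwise.

\begin{definition}[NO Distribution]
Independently draw $w\sim\cN(0,I_n/n)$, uniform points $y_1,\dots,y_{100n}\in\pmset^n$, and $z_1,\dots,z_{100n}\sim\cN(0,1)$. Put $\Delta_j=z_j-\inn{w,y_j}$. Let $\cD$ be uniform on the $y_j$, and let
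\[
f(x)=\sign\Big(\inn{w,x}+\frac1n\sum_j\Delta_j\,\psi(\inn{x,y_j})\Big).
\]
\end{definition}

For fixed $x$ and uniform $y$, Hoeffding's inequality gives
\begin{equation}\label{eq:far}
\Pr[|\inn{x,y}|>t]\le2n^{-50}.
\end{equation}

\begin{lemma}\label{lem:lbfar}
With probability $1-o(1)$, a NO instance has $f(y_j)=\sign(z_j)$ for all $j$ and is $1/4$-far under $\cD$.
\end{lemma}

\begin{proof}
By \eqref{eq:far}, with probability $1-o(1)$ we have $|\inn{y_i,y_j}|\le t$ for all $i\ne j$. This gives the first statement. By Sauer's lemma, halfspaces induce at most $(100e)^{n+1}$ labellings of the $y_j$. Each is within distance $1/4$ of the independent uniform labels $\sign(z_j)$ with probability at most $e^{-100n/8}$. A union bound finishes the proof.
\end{proof}

\subsection{Indistinguishability}

Consider a tester of cost $q\le n^{1/3}$, and give it $q$ labelled samples at the start. Its coins and these samples determine a set $X$, consisting of the sample points and every point that it might query. We have $|X|\le B$, where $B=2^q+q$ in general and $B=2q$ for a non-adaptive tester.

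\begin{lemma}\label{lem:lbmain}
If $B\le n$, the probabilities of $\Accept$ under the YES and NO distributions differ by at most $0.01+o(1)+O\big(Bq\sqrt{\log n/n}\big)$.
\end{lemma}

\begin{proof}
Consider a NO instance. With probability $1-o(1)$ the sampled indices are distinct, and by symmetry we take them to be $1,\dots,q$. By Lemma~\ref{lem:lbfar}, we may define $X$ using the labels $\sign(z_j)$. Let $Y$ be the matrix with columns $y_1,\dots,y_q$, let $\Pi=YY^\top/n$, and put
\[
w'=w+\frac1n\sum_{j\le q}\Delta_jy_j=(I-\Pi)w+\frac1nY(z_1,\dots,z_q)^\top .
\]
Given $Y$, the vector $w'$ is a centered Gaussian with covariance $(I-\Pi+\Pi^2)/n\succeq3I/(4n)$.

We first show that $f$ agrees with $\sign\inn{w',\cdot}$ on $X$. The points $y_j$ with $j>q$ are independent of $X$. By \eqref{eq:far}, with probability $1-o(1)$, they contribute nothing to $f$ on $X$. By Markov's inequality, $\sum_{j\le q}|\Delta_j|\le150q$ with probability at least $0.99$. Then, at every $x\in X$, the argument of the sign in $f(x)$ is within $150qt/n$ of $\inn{w',x}$.

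Condition on $Y$, the $q$ labels and the coins. For fixed $x$, the variable $\inn{w',x}$ is a linear combination of independent Gaussian and half-Gaussian variables. It is log-concave with variance at least $\frac34(1-2/\pi)$, so its density is $O(1)$. Thus some $x\in X$ has $|\inn{w',x}|\le150qt/n$ with probability $O(Bqt/n)$. Outside these events, the tester behaves exactly as it would on the halfspace $\sign\inn{w',\cdot}$ with sample points $Y$.

It remains to compare $w'$ with a Gaussian independent of $Y$. The nonzero eigenvalues of $\Pi$ are those of $Y^\top Y/n$, and $\E\|Y^\top Y/n-I\|_F^2\le q^2/n=o(1)$. So $\|\Pi^2-\Pi\|_F=o(1)$ with probability $1-o(1)$. The total variation distance between $\cN(0,I)$ and $\cN(0,I+A)$ is $O(\|A\|_F)$ \cite{DMR18}. Hence $(Y,w')$ is within $o(1)$ of the law of the sample points and the weight vector in a YES instance.
\end{proof}

A robust tester accepts a YES instance with probability at least $3/4$. By Lemma~\ref{lem:lbfar}, it accepts a NO instance with probability at most $1/4+o(1)$. Lemma~\ref{lem:lbmain} therefore gives $Bq=\Omega(\sqrt{n/\log n})$, which also holds if $B>n$. Substituting the two values of $B$ proves Theorem~\ref{thm:lb}.

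\appendix
\section{Reduction from the Gaussian to the Hypercube}\label{sec:gauss}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
By Proposition~\ref{prop:picky}, a picky tester suffices. Let $\eps'=c\eps$ for a small constant $c$, and let $k=\lceil2n/\eps\rceil^C$ for a large constant integer $C$. Define $\pi\colon\pmset^{n\times k}\to\R^n$ by $\pi(b)_i=k^{-1/2}\sum_jb_{ij}$. Each coordinate of $\pi(b)$ lies on a grid of spacing $\Delta=2/\sqrt k$.

Call $y\in\R^n$ \emph{typical} if $\|y\|_\infty\le\sqrt k/4$. For typical $y$, generate a random $b(y)$ with independent rows as follows. Add a uniform number from $[-\Delta,\Delta]$ to $y_i$, and round the result to the nearest grid value $z_i$. Then choose row $i$ uniformly among the rows with sum $\sqrt k\,z_i$. We have
\[
\E z_i=y_i,\qquad|z_i-y_i|\le3\Delta/2,\qquad\mathrm{Var}(z_i)\ge\Delta^2/4 .
\]
For atypical $y$, let $b(y)$ be a fixed point.

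The tester draws $O(1/\eps')$ samples, and rejects if one of them is atypical or has $f(y)\ne f(\pi(b(y)))$. Otherwise it runs Algorithm~\ref{alg:tester} on $f\circ\pi$ with parameter $\eps'$, using $b(y)$ for new samples $y\sim\cD$. Its cost is $\poly(\log(nk),1/\eps)=\poly(\log n,1/\eps)$.

\textbf{YES case.} The function $f\circ\pi$ is a halfspace. By the local limit theorem for the binomial distribution, the law of $b(y)$ is within $nk^{-\Omega(1)}$ of uniform in total variation. A Gaussian sample is atypical with probability at most $2ne^{-k/32}$. A typical sample moves by at most $3\sqrt{n/k}$, so it changes label with probability $O(\sqrt{n/k})$. For large $C$, these errors total less than $0.1$ over all samples. By Theorem~\ref{thm:picky}, the tester accepts with probability at least $3/4$.

\textbf{NO case.} If a sample fails the first check with probability more than $\eps'$, that check rejects with probability at least $3/4$. Suppose otherwise. It suffices to show that $f\circ\pi$ is $\eps'$-far under the law of $b(y)$. Assume that it is within $\eps'$ of $h'(b)=\sign(\inn{W,b}-\theta)$. Let $\bar W_i$ be the mean of row $i$ of $W$, and define the halfspace
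\[
h(y)=\sign\Big(\sqrt k\sum_i\bar W_iy_i-\theta\Big).
\]
For fixed typical $y$, the arguments of the signs in $h'(b(y))$ and $h(y)$ differ by
\[
X=\sum_i\Big(\sqrt k\,\bar W_i(z_i-y_i)+\sum_j(W_{ij}-\bar W_i)b_{ij}\Big).
\]
The summands over $i$ are independent and centered. The two parts of a summand are uncorrelated, because the second has mean zero given $z_i$.

Each part has fourth moment at most a constant times its squared variance. For the first part this follows from the bounds on $z_i$. For the second, let $s_i^2=\sum_j(W_{ij}-\bar W_i)^2$. Given $z_i$, that part is twice the sum of between $k/4$ and $3k/4$ of the numbers $W_{ij}-\bar W_i$, sampled without replacement. Its variance is $\Theta(s_i^2)$. Its fourth moment is at most that for sampling with replacement \cite[Theorem 4]{Hoe63}, which is $O(s_i^4)$.

Hence $\E X^4=O((\E X^2)^2)$. By H\"older's inequality, the positive and negative parts of $X$ each have mean $\Omega(\sqrt{\E X^2})$. By Cauchy--Schwarz, $\Pr[X\ge0]$ and $\Pr[X\le0]$ are both at least an absolute constant $c_1>0$. So $h'(b(y))=h(y)$ with probability at least $c_1$, for every typical $y$. The event that $y$ is typical and $h'(b(y))\ne f(y)$ has probability at most $2\eps'$. Therefore $\dist_\cD(f,h)\le\eps'+2\eps'/c_1\le\eps$, a contradiction.
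\end{proof}

\end{document}
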